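# The core model is contained in the solid core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume there is no inner model with a Woodin cardinal. Let $\kappa\geq\omega_2$ be a cardinal of the core model $K$, and let $M$ be an inner model with $K|\kappa\in M$. We prove that $K^M|\kappa=K|\kappa$. Hence $K|\kappa$ cannot be added to an inner model by set forcing, and $K$ is contained in the solid core. Fuchs and Schindler had proved these two consequences, for cardinals $\kappa$ of $V$, below $0^{\P}$.

## 1 Introduction

Let $a$ be a set. Following Fuchs and Schindler [2], say that $a$ is *solid* iff whenever $b$ is a set of ordinals, $g\in V$ is set generic over $L[b]$ and $a\in L[b][g]$, we have $a\in L[b]$. The *solid core* $\mathfrak C$ is the union of the models $L[a]$, for $a$ a solid set of ordinals. If there is an inner model with a Woodin cardinal then $\mathfrak C$ is a fine structural model, identified in [2]. Otherwise the core model $K$ exists, and the question is whether $K\subseteq\mathfrak C$.

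It is shown in [3] that if $0^{\P}$ does not exist, then $K|\kappa$ is solid for each cardinal $\kappa\geq\omega_2$. It is also shown there that $K|\omega_1$ can fail to be solid. This left open the region between $0^{\P}$ and a Woodin cardinal, where iterations are not linear. We settle that case here.

The generic absoluteness of $K$ does not suffice, since an inner model might contain $K|\kappa$ without recognizing it as part of its own core model. We show that this does not happen if $\kappa\geq\omega_2$ is a cardinal of $K$. The closest earlier result of this kind is due to Schimmerling and Steel [8, §3]: if $\kappa$ is a cardinal and $H_\kappa^{L[A]}=H_\kappa$, then $K^{L[A]}$ and $K$ agree below $\kappa$. Like them, we use Steel's inductive definition of $K$. That definition quantifies over premice which our inner model need not contain. We replace these premice by iterates of $K|\omega_2$, and use absoluteness to find such iterates in the inner model.

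We obtain two further corollaries. The solid core computes successors of singular cardinals correctly iff there is no inner model with a Woodin cardinal. Also, the cardinal segments of $K$ of height at least $\omega_2$ form a $\Pi_1$ class.

*Notation & Definitions:* Premice and iteration trees are as in [10], and $K$ is the core model of [5]. Except in Corollary 2.13, premice are $1$-small. Given a premouse $N$, we write $N|\alpha$ for its initial segment of height $\alpha$, and $N\|\alpha$ for the passive version of that segment. If $\alpha$ is the largest cardinal of $N$, then $(\alpha^+)^N$ means $\mathrm{OR}^N$. A premouse is *properly small* iff it satisfies "there is a largest cardinal and there is no Woodin cardinal". Cardinals are infinite.

Let $Q,N$ be premice which agree below a common cardinal $\alpha$. A normal tree on the *phalanx* $(Q,N,\alpha)$ takes its first extender from $N$, uses only extenders of length ${>}\alpha$, and applies those with critical point ${<}\alpha$ to $Q$. We identify $N$ with $(N,N,\omega)$. An *embedding* of $(Q_0,N_0,\alpha_0)$ into $(Q,N,\alpha)$ is a pair of elementary maps $\sigma:Q_0\to Q$ and $\tau:N_0\to N$ which agree on $\alpha_0+1$ and send $\alpha_0$ to $\alpha$.

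For $\mathcal U$ of limit length, $Q(\mathcal U)$ denotes the least level of $L[M(\mathcal U)]$ which is a Q-structure for $M(\mathcal U)$, if there is one. A putative tree $\mathcal U$ is *$L$-guided* iff $Q(\mathcal U\restriction\eta)\trianglelefteq M^{\mathcal U}_\eta$ for all limits $\eta<\mathrm{lh}(\mathcal U)$.

## 2 Main result

Through the end of the proof of Theorem 2.10, we assume that there is no inner model with a Woodin cardinal. So $K|\gamma$ is properly small whenever $\gamma$ is a successor cardinal of $K$. Trees on properly small premice which have wellfounded models are $L$-guided, and $Q(\mathcal U)$ determines at most one cofinal branch of $\mathcal U$.

**Definition 2.1.** Let $\alpha$ be a cardinal of $K$. An *$\alpha$-candidate* is a properly small premouse $N$ such that $\alpha<\mathrm{OR}^N$, $\alpha$ is a cardinal of $N$, and $N|\alpha=K|\alpha$. Such an $N$ is *$\alpha$-strong* iff $(K,N,\alpha)$ is iterable.

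An $\alpha$-candidate is also a $\beta$-candidate for each $K$-cardinal $\beta<\alpha$.

**Definition 2.2.** A putative normal tree $\mathcal U$ is *ill behaved* iff it is $L$-guided and either

- it has an illfounded last model, or
- it has limit length, $Q(\mathcal U)$ exists, and no cofinal branch $b$ has $Q(\mathcal U)\trianglelefteq M^{\mathcal U}_b$.

A phalanx of properly small premice is *bad* iff some countable phalanx which embeds into it carries a countable ill behaved tree.

If a bad phalanx embeds into another phalanx, then the latter is bad. For countable phalanxes, badness is $\Sigma^1_2$ in the codes.

We need the following four facts from core model theory. They were first proved using a measurable cardinal. We use them for the core model of [5], where that hypothesis is eliminated.

**Fact 2.3** (Steel [9, §6]; see also [8, §§2, 3]). *Let $\alpha$ be a cardinal of $K$ and let $N$ be an $\alpha$-candidate. The following are equivalent.*

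1. *$N$ is $\alpha$-strong.*
2. *There is a finite stack of normal trees on $K$, using only extenders of length ${>}\alpha$, and an elementary map $\pi$ from $N$ into an initial segment of its last model, with $\pi\restriction\alpha=\mathrm{id}$. (A round of the stack may begin by dropping to an initial segment.)*
3. *$(Q,N,\alpha)$ is iterable for every $\alpha$-candidate $Q$ which is $\beta$-strong for all $K$-cardinals $\beta<\alpha$.*

*Moreover, if $N$ is $\alpha$-strong and $\xi=(\alpha^+)^N$, then $N\|\xi=K\|\xi$.*

**Fact 2.4** (Steel [9, 6.14] and its proof). *A phalanx of properly small premice is iterable iff it is not bad. If $N$ is an $\alpha$-candidate which is not $\alpha$-strong, then $(K|\theta,N,\alpha)$ is bad for some successor cardinal $\theta>\alpha$ of $K$.*

The next fact says that, for a suitable hull, the collapse of $K$ does not move in its comparison with $K$. It is established in the proof of weak covering.

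**Fact 2.5** (Mitchell, Schimmerling and Steel [7], [6]). *Let $\theta'>\omega_2$ be a cardinal of $K$, let $x$ be a set, and let $\chi$ be a sufficiently large regular cardinal. Then there is $X\prec H_\chi$ such that:*

- *$x,K|\theta'\in X$, $|X|=\omega_1$ and $X\cap\omega_2\in\omega_2$; and*
- *the image of $K|\theta'$ under the transitive collapse of $X$ is an initial segment of the last model of a normal tree on $K$.*

**Fact 2.6** (Gitik, Schindler and Shelah [4, Lemma 3.5]; in this form, [1, Theorem 4.10]). *Let $\mu\geq\omega_2$ be a cardinal of $K$. Let $N$ be a sound iterable premouse with $N\|\mu=K\|\mu$ and $\rho_\omega^N\leq\mu$. Then $N\triangleleft K$.*

**Lemma 2.7.** *Let $Q$ be $\alpha$-strong. Let $\mathcal T$ be a normal tree on $Q$, with last model $Q'$, using only extenders of length ${>}\alpha$. Let $R\triangleleft Q'$ be an $\alpha$-candidate with $\mathrm{OR}^R<\rho_0^{Q'}$. Then $R$ is $\beta$-strong for every $K$-cardinal $\beta\leq\alpha$.*

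*Proof.* Fix a stack and a map $\pi$ witnessing 2.3(2) for $Q$, and append the copy $\pi\mathcal T$ to the stack. The new extenders have length ${>}\alpha$. The final copy map $\pi'$ is the identity on $\alpha$. Since $\mathrm{OR}^R<\rho_0^{Q'}$, we have $R\in\mathrm{dom}(\pi')$, and $\pi'\restriction R:R\to\pi'(R)$ is elementary. This witnesses 2.3(2) for $R$ at every $K$-cardinal $\beta\leq\alpha$. $\square$

**Definition 2.8.** Fix a finite fragment $\Phi$ of ZFC + "there is no inner model with a Woodin cardinal" which proves the basic theory of $K$ and of iteration trees, together with 2.3–2.7. A *$\Phi$-model* is a transitive set or an inner model which satisfies $\Phi$.

Under our hypothesis, every inner model of ZFC is a $\Phi$-model.

**Lemma 2.9.** *Let $M$ be a $\Phi$-model with $\omega_1^V\in M$. Let $\mathfrak P\in M$ be a phalanx, and let $\psi$ be a $\Sigma^1_2$ property of countable phalanxes. Then the statement "some countable phalanx with property $\psi$ embeds into $\mathfrak P$" is absolute between $M$ and $V$.*

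*Proof.* It is upward absolute, because $\psi$ is. For the other direction, consider the tree of attempts to build:

- a real coding a phalanx, together with its elementary diagram;
- an embedding of the coded phalanx into $\mathfrak P$; and
- a branch through the Shoenfield tree for $\psi$ on $\omega_1^V$, along that real.

This tree belongs to $M$. If the statement holds in $V$ then the tree is illfounded, so it has a branch in $M$. Such a branch witnesses the statement in $M$. $\square$

**Theorem 2.10 (Main Theorem).** *Suppose there is no inner model with a Woodin cardinal. Let $\kappa\geq\omega_2^V$ be a cardinal of $K$. Let $M$ be an inner model of ZFC, or more generally a $\Phi$-model, with $K|\kappa\in M$. Then $\kappa$ is a cardinal of $K^M$, and $K^M|\kappa=K|\kappa$.*

No assumption is made about the reals or the cardinals of $M$. The example in [3] shows that $\omega_2$ cannot be replaced by $\omega_1$.

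*Proof.* Let $\lambda=\omega_2^V$. Then $\lambda\in M$, and every initial segment of $K|\kappa$ belongs to $M$. Notions which are not explicitly relativized to $M$ are computed in $V$.

*Claim 1.* Let $\mathfrak P\in M$ be a phalanx of properly small premice. Then $\mathfrak P$ is iterable iff it is iterable in $M$.

*Proof.* Badness of $\mathfrak P$ is absolute, by 2.9. Now apply 2.4 in $V$ and in $M$. $\square$

We next show that a failure of $\alpha$-strength, for $\alpha<\lambda$, can be detected by iterating $K|\lambda$.

*Claim 2.* Let $\alpha<\lambda$ be a cardinal of $K$, and let $N$ be an $\alpha$-candidate which is not $\alpha$-strong. Then there are $\gamma,\mathcal T,R$ such that:

- (a) $\gamma$ is a successor cardinal of $K$ and $\alpha<\gamma\leq\lambda$;
- (b) $\mathcal T$ is a normal tree on $K|\gamma$, with a last model $P$, using only extenders of length ${>}\alpha$;
- (c) $R\triangleleft P$, $\mathrm{OR}^R<\rho_0^P$, and $R$ is an $\alpha$-candidate;
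- (d) $(R,N,\alpha)$ is bad.

*Proof.* By 2.4, fix a successor $K$-cardinal $\theta>\alpha$ such that $(K|\theta,N,\alpha)$ is bad. Fix a countable phalanx $\mathfrak P_0$ carrying a countable ill behaved tree, and an embedding
$$(\sigma,\tau):\mathfrak P_0\to(K|\theta,N,\alpha).$$
Let $\theta'>\max(\theta,\lambda)$ be a $K$-cardinal. Take $X$ as in 2.5, with $\alpha,\theta,\sigma\in X$. Let $\pi$ be the uncollapse map, and put
$$\delta=X\cap\lambda,\qquad \bar K=\pi^{-1}(K|\theta'),\qquad R=\pi^{-1}(K|\theta).$$
Then $\alpha<\delta=\mathrm{crit}(\pi)$, so $R$ is an $\alpha$-candidate. Since $\sigma$ is countable, $\mathrm{ran}(\sigma)\subseteq X$. Therefore $(\pi^{-1}\circ\sigma,\tau)$ embeds $\mathfrak P_0$ into $(R,N,\alpha)$. This gives (d).

Let $\mathcal T$ be the shortest normal tree on $K$ whose last model has $\bar K$ as an initial segment. Because $\bar K\|\delta=K\|\delta$, each extender $E$ used in $\mathcal T$ satisfies
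$$\alpha<\delta\leq\mathrm{lh}(E)\leq\mathrm{OR}^{\bar K}<\lambda.$$
Let $\gamma$ be the least $K$-cardinal above $\mathrm{OR}^{\bar K}$. Then (a) holds. As $\gamma$ is regular in $K$ and exceeds the lengths of all extenders used, we may regard $\mathcal T$ as a tree on $K|\gamma$, with the same extenders and tree order. Its last model $P$ still has $R$ as a proper segment.

If $P$ is passive we are done. If $P$ is active, extend $\mathcal T$ by using $F^P$. Then $R$ is a segment of the new last model, and lies below $\mathrm{lh}(F^P)$, which is a cardinal of that model. So (b) and (c) hold. $\square$

We prove the following by induction on $K$-cardinals $\alpha<\lambda$.

> $(*)_\alpha$: The ordinal $\alpha$ is a cardinal of $K^M$, and $K^M|\alpha=K|\alpha$. An $\alpha$-candidate $N\in M$ is $\alpha$-strong iff it is $\alpha$-strong in $M$.

*Claim 3.* Suppose $(*)_\alpha$ holds. Let $\xi=(\alpha^+)^K$ and $\xi'=(\alpha^+)^{K^M}$. Then $\xi=\xi'$ and $K|\xi=K^M|\xi$.

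*Proof.* We have $\xi\leq\lambda$, so $K|\xi\in M$. This premouse is $\alpha$-strong, by 2.3(2) with the trivial stack. So it is $\alpha$-strong in $M$. The last clause of 2.3, applied in $M$, gives $K|\xi=K^M\|\xi$. Since $\alpha$ is the largest cardinal of $K|\xi$, it follows that $\xi\leq\xi'$.

Likewise $K^M|\xi'$ is $\alpha$-strong in $M$, and hence in $V$. So $K^M|\xi'=K\|\xi'$ and $\xi'\leq\xi$. $\square$

Now fix a $K$-cardinal $\alpha<\lambda$, and suppose $(*)_\beta$ holds for all $K$-cardinals $\beta<\alpha$. The first sentence of $(*)_\alpha$ is trivial if $\alpha=\omega$, and otherwise follows from Claim 3. So $K$ and $K^M$ have the same cardinals ${\leq}\alpha$, and $M$ is correct about which of its elements are $\alpha$-candidates. Claims 4 and 5 complete the inductive step.

*Claim 4.* If $N\in M$ is $\alpha$-strong, then $N$ is $\alpha$-strong in $M$.

*Proof.* We verify 2.3(3) in $M$. Let $Q\in M$ be an $\alpha$-candidate which, in $M$, is $\beta$-strong for all $K$-cardinals $\beta<\alpha$. By induction, $Q$ has the same property in $V$. So $(Q,N,\alpha)$ is iterable, by 2.3 in $V$. By Claim 1, it is iterable in $M$. $\square$

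*Claim 5.* If $N\in M$ is $\alpha$-strong in $M$, then $N$ is $\alpha$-strong.

*Proof.* Suppose not, and let $\gamma,\mathcal T,R$ be as in Claim 2. The objects $\mathcal T$ and $R$ need not belong to $M$, but $K|\gamma$ does. By Claim 4, $K|\gamma$ is $\alpha$-strong in $M$.

Let $\psi(Q_0,N_0,\alpha_0)$ assert that there are countable $\mathcal T_0,P_0,R_0$ such that:

- $\mathcal T_0$ is an $L$-guided normal tree on $Q_0$, with wellfounded models and last model $P_0$, using only extenders of length ${>}\alpha_0$;
- $R_0\triangleleft P_0$ is properly small, $\mathrm{OR}^{R_0}<\rho_0^{P_0}$, and $\alpha_0\in R_0$ is a cardinal of $R_0$; and
- $(R_0,N_0,\alpha_0)$ is bad.

This property is $\Sigma^1_2$.

Take a countable elementary substructure of a large $H_\chi$ containing $K|\gamma$, $\mathcal T$, $R$, $N$, $\alpha$ and a witness to the badness of $(R,N,\alpha)$. Its transitive collapse yields a countable phalanx with property $\psi$ which embeds into $(K|\gamma,N,\alpha)$. By 2.9, there is such a phalanx in $M$.

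Work in $M$. Fix an embedding
$$(\sigma,\tau):(Q_0,N_0,\alpha_0)\to(K|\gamma,N,\alpha),$$
and $\mathcal T_0,P_0,R_0$ witnessing $\psi(Q_0,N_0,\alpha_0)$. The $\sigma$-pullback of the iteration strategy for $K|\gamma$ produces $L$-guided trees. Since $\mathcal T_0$ is $L$-guided, it is according to that strategy. So we can copy $\mathcal T_0$ to a normal tree $\sigma\mathcal T_0$ on $K|\gamma$. The copied extenders have length ${>}\alpha$.

Let $P'$ be the last model of $\sigma\mathcal T_0$, let $\sigma'$ be the final copy map, and let $R'=\sigma'(R_0)$. The agreement between copy maps gives
$$\sigma'\restriction(\alpha_0+1)=\sigma\restriction(\alpha_0+1)=\tau\restriction(\alpha_0+1).$$
Thus $R'\triangleleft P'$ is an $\alpha$-candidate with $\mathrm{OR}^{R'}<\rho_0^{P'}$, and $(\sigma'\restriction R_0,\tau)$ embeds $(R_0,N_0,\alpha_0)$ into $(R',N,\alpha)$. So $(R',N,\alpha)$ is bad.

On the other hand, $K|\gamma$ is $\alpha$-strong, so by 2.7, $R'$ is $\beta$-strong for all $K$-cardinals $\beta\leq\alpha$. Since $N$ is $\alpha$-strong, 2.3(3) shows that $(R',N,\alpha)$ is iterable. This contradicts 2.4 in $M$. $\square$

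So $(*)_\alpha$ holds for all $K$-cardinals $\alpha<\lambda$. Together with Claim 3, this gives $K^M|\lambda=K|\lambda$.

*Claim 6.* Let $\mu\in[\lambda,\kappa]$ be a cardinal of $K$. Then $\mu$ is a cardinal of $K^M$, and $K^M|\mu=K|\mu$.

*Proof.* We use induction on $\mu$. The case $\mu=\lambda$ has been proved, and limit stages are immediate. Suppose the claim holds at $\mu<\kappa$. Note that $\mu\geq\omega_2^V\geq\omega_2^M$.

In each of $K$ and $K^M$, the properly small levels which project to $\mu$ are cofinal below that model's $\mu^+$ (see [8, §3]). Let $N$ be such a level of $K^M$. Then $N$ is iterable by Claim 1, so $N\triangleleft K$ by 2.6.

Conversely, let $N$ be such a level of $K$. Then $N\in M$, because $(\mu^+)^K\leq\kappa$. By Claim 1, $N$ is iterable in $M$. So $N\triangleleft K^M$, by 2.6 applied in $M$.

Hence $K$ and $K^M$ compute the same $\mu^+$, and agree up to it. $\square$

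Taking $\mu=\kappa$ proves the theorem. $\blacksquare$

**Remark 2.11.** For a proper class of $\kappa$, the theorem needs neither 2.5 nor 2.6. If $(K|\theta,N,\alpha)$ is bad, then so is $(K|\theta,N',\alpha)$, where $N'$ is the collapse of a suitable hull of $N$ of size $|\alpha|$ containing $\alpha+1$. There are only set many such $N'$. So the ordinal $\theta$ in 2.4 can be taken below some $f(\alpha)$, independent of $N$.

Let $\kappa\geq\omega_2$ be a limit cardinal closed under $f$. Then Claim 2 holds with $\kappa$ in place of $\lambda$, with $R=K|\theta$, $\gamma=(\theta^+)^K$ and $\mathcal T$ trivial. Claims 3–5 then give $K^M|\kappa=K|\kappa$.

We now answer the question from the introduction.

**Corollary 2.12.** *Suppose there is no inner model with a Woodin cardinal.*

1. *$K|\kappa$ is solid for every $K$-cardinal $\kappa\geq\omega_2$.*
2. *$K\subseteq\mathfrak C$.*
3. *If $V$ is a set generic extension of $K$, then $\mathfrak C=K$.*
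4. *$K^M=K$ for every inner model $M\supseteq K$ of ZFC.*

*Proof.* For (1), suppose $K|\kappa\in L[b][g]$, where $g$ is set generic over $L[b]$. By 2.10 and the generic absoluteness of $K$ [5],
$$K|\kappa=K^{L[b][g]}|\kappa=K^{L[b]}|\kappa\in L[b].$$
Part (2) follows, since the canonical wellorder of $K|\kappa$ makes it interconstructible with a set of ordinals.

For (3), let $V=K[g]$ and let $a$ be a solid set of ordinals. Choose $\kappa$ such that $K|\kappa$ contains the forcing and a name for $a$. Then $g$ is generic over $L[K|\kappa]$, and $a\in L[K|\kappa][g]$. So $a\in L[K|\kappa]\subseteq K$.

Part (4) is immediate from 2.10. $\square$

**Corollary 2.13.** *The following are equivalent in ZFC.*

1. *There is no inner model with a Woodin cardinal.*
2. *For every singular cardinal $\nu$, every ordinal in $[\nu,\nu^+)$ has cardinality $\nu$ in $\mathfrak C$.*

*Proof.* Assume (1). Then $(\nu^+)^K=\nu^+$ for all singular $\nu$, by weak covering [5]. Since $K\subseteq\mathfrak C$, (2) follows.

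Assume (1) fails. Fuchs and Schindler [2] show that $\mathfrak C$ is then obtained from a certain proper class premouse $N$ by iterating its least total measure out of the universe. Let $\mu$ be the critical point of that measure, and let $\nu>(\mu^+)^N$ be a singular cardinal. The $\nu$th critical point of the iteration is $\nu$. The subsets of $\nu$ in $\mathfrak C$ are those of the $\nu$th iterate, and there are only $\nu$ of them. So (2) fails. $\square$

The definition of $K$ in [5] is $\Sigma_2$. Applying the theorem to set models gives a simpler definition of its cardinal segments.

**Corollary 2.14.** *Suppose there is no inner model with a Woodin cardinal. Then the class*
$$\mathcal K=\{K|\kappa:\ \kappa\geq\omega_2\text{ and }\kappa\text{ is a cardinal of }K\}$$
*is $\Pi_1$ definable without parameters.*

*Proof.* We claim that $P\in\mathcal K$ iff:

- $P$ is a premouse and $\mathrm{OR}^P\geq\omega_2$; and
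- every transitive set $M\models\Phi$ with $P\in M$ satisfies "$\mathrm{OR}^P$ is a cardinal of $K$ and $P=K|\mathrm{OR}^P$".

These conditions are necessary by 2.10. They are sufficient because, by reflection, we can take $M$ to be some $V_\eta$ which satisfies $\Phi$ and is correct about the quoted statement.

The second condition is $\Pi_1$. So is the first, since "$\mathrm{OR}^P\geq\omega_2$" says that there are two uncountable cardinals ${\leq}\mathrm{OR}^P$. $\square$
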